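\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{K\"ahler}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\scal}{\operatorname{scal}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem*{stat}{Statement A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Negative powers in finite TYCZ expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a polarized \K\ manifold whose TYCZ expansion is a finite sum.
The main theorem of a paper by Loi, Mossa and Zuddas states that the Kempf
distortion function is then a polynomial in $m$, and that the Szeg\H{o} kernel
of the disc bundle has no log-term. We do not obtain this theorem at full
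strength. We show that its original proof rests on a false lemma, and we give
a short proof that its two conclusions are equivalent. By a different method
we prove both conclusions under a growth condition, and in three cases:
regular quantizations of subexponential volume growth, compact curves, and
radial metrics on a ball or on $\C^n$. We know neither a proof of the general
statement nor a counterexample to it.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a connected \K\ manifold of complex dimension $n\geq1$, possibly
noncompact and incomplete, with \K\ form $\omega$. Let $(L,h)$ be a Hermitian
holomorphic line bundle with curvature $\omega$. Thus in a local holomorphic
frame $h=e^{-\Phi}$ and $\omega=\frac{i}{2\pi}\partial\bar\partial\Phi$. Put
$dV=\omega^n/n!$ and let $\{s_j\}$ be an orthonormal basis of the space
$\mathcal H_m$ of square integrable holomorphic sections of $(L^m,h^m)$. The
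\emph{Kempf distortion function} is
\[
T_{mg}=\sum_j h^m(s_j,s_j).
\]
For compact $M$, Catlin \cite{Cat} and Zelditch \cite{Zel} established the
\emph{Tian--Yau--Catlin--Zelditch (TYCZ) expansion}: there are smooth functions
$a_j$ such that, for every $k$,
\begin{equation}\label{tycz}
T_{mg}=\sum_{j=0}^k a_j\,m^{n-j}+O(m^{n-k-1}),\qquad a_0=1.
\end{equation}
By a theorem of Lu \cite{Lu}, each $a_j$ is a universal polynomial in the
curvature and its covariant derivatives. For $n=1$ his formulas read
\begin{equation}\label{lu}
a_1=\tfrac12\scal_g,\qquad a_2=\tfrac13\Delta\scal_g,\qquad\text{where }
\scal_g=-\frac{\partial_z\partial_{\bar z}\log\Phi_{z\bar z}}{\Phi_{z\bar z}}.
\end{equation}

As in \cite{LMZ}, a manifold, compact or not, has a \emph{finite} TYCZ expansion
if \eqref{tycz} holds locally uniformly and $T_{mg}$ is a Laurent polynomial in
$m$ with smooth coefficients. Asymptotic expansions are unique, so this means
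that for some $N\geq n$
\begin{equation}\label{finite}
T_{mg}=\sum_{j=0}^N a_j\,m^{n-j},\qquad a_0=1.
\end{equation}
We only require \eqref{finite} for the integers $m\geq m_0$, where $m_0\geq1$ is
fixed.

For $v\in L^*$ write $t=h^*(v,v)$ and $\rho=1-t$. Let $D=\{t<1\}$ be the disc
bundle, and give $X=\{t=1\}$ the measure $\frac{d\theta}{2\pi}dV$. Taylor
expansion along the fibres splits the Hardy space of $D$ into the orthogonal sum
of the $\mathcal H_m$, $m\geq0$ (see \cite{Zel,ALZ,LMZ,EXX}). Hence the
Szeg\H{o} kernel on the diagonal is
\begin{equation}\label{szego}
\mathcal S(v)=\sum_{m\geq0}t^m\,T_{mg}(p),\qquad v\in D\cap L^*_p .
\end{equation}
For compact $M$ one has $\mathcal S=a\rho^{-n-1}+b\log\rho$ with $a,b$ smooth up
to $X$, by Boutet de Monvel and Sj\"ostrand \cite{BS}. The \emph{log-term
vanishes} if one can take $b=0$, that is, if $\rho^{n+1}\mathcal S$ is smooth up
to $X$.

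Lu and Tian \cite{LT} proved that the vanishing of the log-term implies $a_j=0$
for all $j>n$. The converse has recently been proved by Palmieri and Shen
\cite{PS} for compact $M$, and by Ebenfelt, Xiao and Xu \cite{EXX} when $M$
carries some complete \K\ metric and the Ricci curvature of $g$ is bounded below.
These results do not say whether an expansion which terminates must terminate by
$j=n$. That is the content of the main theorem of Loi, Mossa and Zuddas.

\begin{stat}[{\cite[Theorem 1.1]{LMZ}}]
If the TYCZ expansion is finite, then $T_{mg}$ is a polynomial in $m$ of degree
$n$ and the log-term vanishes.
\end{stat}

Our aim was a simpler proof of Statement A, and \emph{we fall short of it}: we
cannot exclude negative powers of $m$ in full generality. The argument in
\cite{LMZ} does not exclude them either. It depends on \cite[Lemma 2.1]{LMZ},
which fails on every compact polarized curve of nonconstant curvature
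(Proposition \ref{false}). As far as we know, Statement A is therefore open.

Our first result needs no further hypothesis. It shows that the negative powers
are the only issue.

\begin{theor}\label{equiv}
Assume \eqref{finite}. Then near $X$ one has $\mathcal S=a\rho^{-n-1}+b\log\rho$,
with $a$ smooth up to $X$ and
\begin{equation}\label{b}
b=-\sum_{k=1}^{N-n}a_{n+k}\,\frac{(\log t)^{k-1}}{(k-1)!}.
\end{equation}
The log-term vanishes if and only if $a_j=0$ for all $j>n$, that is, if and only
if \eqref{finite} is a polynomial in $m$, necessarily monic of degree $n$.
\end{theor}

We claim no new idea for Theorem \ref{equiv}. It is the case of finite sums in
the fibrewise summation of \cite{EXX,PS}, where no curvature hypothesis is
needed. Its ``if'' part is the argument of \cite{ALZ} and of the last step in
\cite{LMZ}.

To remove the negative powers we use the reproducing property of the Bergman
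kernel. Lemma \ref{polar} shows that \eqref{finite} makes $g$ real analytic. It
also shows that, for each $p\in M$, Calabi's diastasis $\mathcal D_p$ \cite{Cal}
and the holomorphic polarizations $a_j(\cdot,p)$ of the coefficients are defined
on the complement $M_p$ of a (possibly empty) hypersurface, with
$\mathcal D_p\geq0$.

\begin{theor}\label{growth}
Assume \eqref{finite} and let $p\in M$. The integrals
\begin{equation}\label{int}
\int_{M_p}|a_j(\cdot,p)|^2\,e^{-s\mathcal D_p}\,dV,\qquad 0\leq j\leq N,
\end{equation}
are finite for $s\geq m_0+N$. If they are finite for every $s>0$, then $a_j(p)=0$
for all $j>n$.
\end{theor}

The last hypothesis is a real restriction: it fails on complex hyperbolic space.
That space is covered by case (c) of our third result.

\begin{theor}\label{cases}
Statement A holds in each of the following cases.
\begin{itemize}
\item[(a)] The quantization is regular, i.e.\ $T_{mg}$ is constant for all large
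$m$, and $\Vol\{\mathcal D_p<r\}=e^{o(r)}$ as $r\to\infty$ for some $p$. The
second condition holds whenever $M$ has finite volume.
\item[(b)] $M$ is a compact curve.
\item[(c)] $M=\{z\in\C^n:|z|^2<R\}$ with $0<R\leq\infty$, and $h=e^{-\Phi}$ with
$\Phi$ a function of $|z|^2$.
\end{itemize}
Moreover, in case (b) finiteness forces constant positive curvature. In case (c)
it forces, up to a dilation of $z$ and an additive constant in $\Phi$,
\[
\Phi=\lambda^{-1}\log(1+\lambda|z|^2),\qquad
T_{mg}=(m+\lambda)(m+2\lambda)\cdots(m+n\lambda)\quad(m\geq m_0)
\]
for some $\lambda\in\R$, where $\Phi=|z|^2$ if $\lambda=0$.
\end{theor}

For compact $M$, case (a) is a known consequence of the Riemann--Roch theorem
\cite{ALZ}. Case (c) should be compared with \cite[Theorem 1.3]{LMZ}. We allow any
dimension and assume neither completeness nor constant scalar curvature, but we
need the potential to be smooth at the origin.

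\begin{remark}
Condition \eqref{tycz}, which is used in \cite{LMZ}, cannot be dropped from the
definition of finiteness. On the unit disc take $\Phi=\log u$, where
$u=1-\log(1-|z|^2)$. Then $\Phi_{z\bar z}=(u-|z|^2)u^{-2}(1-|z|^2)^{-2}>0$ and no
monomial is square integrable, so $T_{mg}=0$ for all $m$.
\end{remark}

\begin{remark}
The proofs of the classification results \cite[Theorems 1.2 and 1.3]{LMZ} invoke
Statement A to know that $T_{mg}$ is a polynomial. That step is justified if
``finite'' is replaced by ``polynomial'' in their hypotheses.
\end{remark}

Section \ref{sec1} proves Theorem \ref{equiv}. Section \ref{sec2} explains the gap
in \cite{LMZ}. Section \ref{sec3} extends \eqref{finite} off the diagonal and
proves Theorems \ref{growth} and \ref{cases}.

\section{The proof of Theorem \ref{equiv}}\label{sec1}

For $k\in\mathbb Z$ let $\Li_k(t)=\sum_{m\geq1}t^m/m^k$, so that
$t\Li_{k+1}'=\Li_k$. We recall two classical facts. Since $\Li_0=t/(1-t)$, for
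$k\leq0$ the function $(1-t)^{1-k}\Li_k$ is a polynomial. For $k\geq1$ the function
\[
R_k(t)=\Li_k(t)+\frac{(\log t)^{k-1}}{(k-1)!}\log(1-t)
\]
extends analytically across $t=1$. This follows by induction from
\[
R_1=0,\qquad tR_{k+1}'=R_k-\frac{t(\log t)^k}{k!\,(1-t)}.
\]

\begin{proof}[Proof of Theorem \ref{equiv}]
By \eqref{finite} and \eqref{szego}, $\mathcal S-\sum_{j=0}^Na_j\Li_{j-n}(t)$ is a
polynomial in $t$ whose coefficients are smooth on $M$. The two facts above now
give the decomposition with $b$ as in \eqref{b}. If $a_j=0$ for all $j>n$, then
$b=0$.

Otherwise choose $p$ at which some $a_{n+k}$ with $k\geq1$ is nonzero, and take
the least such $k$. On the fibre over $p$,
\[
\rho^{n+1}\mathcal S=a+\rho^{n+k}\beta(\rho)\log\rho
\]
with $\beta$ analytic at $0$ and $\beta(0)\neq0$. The derivative of order $n+k$
of this function is unbounded as $\rho\to0$, so the log-term does not vanish.
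\end{proof}

\section{A counterexample to the boundedness lemma}\label{sec2}

Lemma 2.1 of \cite{LMZ} asserts that, whenever a TYCZ expansion exists, all
derivatives of
\[
\phi(t)=(1-t)^{n+1}\sum_{m\geq0}t^m\,T_{mg}(p)
\]
are bounded on $(0,1)$. Statement A is deduced there by observing that a negative
power of $m$ would make some derivative unbounded.

\begin{prop}\label{false}
Let $(M,g)$ be a compact polarized curve of nonconstant curvature, for instance
a nonround sphere of area one. Then $\phi''$ is unbounded on $(0,1)$ for some
$p\in M$.
\end{prop}

\begin{proof}
A nonconstant function on $M$ is not harmonic, so by \eqref{lu} there is $p$ with
$a_2(p)\neq0$. By \eqref{tycz},
\[
T_{mg}(p)=m+a_1(p)+\frac{a_2(p)}{m}+r_m,\qquad |r_m|\leq\frac{C}{m^2}\quad(m\geq1).
\]
Put $G(t)=\sum_{m\geq1}r_mt^m$. Up to a polynomial, $\phi$ equals
\[
-a_2(p)(1-t)^2\log(1-t)+(1-t)^2G(t).
\]
Now $G$ is bounded and $|G'|,|G''|\leq C/(1-t)$, so $((1-t)^2G)''$ is bounded.
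Therefore $\phi''(t)=-2a_2(p)\log(1-t)+O(1)$.
\end{proof}

\begin{remark}
The proof of the lemma in \cite{LMZ} multiplies the inequalities
$m^n-Cm^{n-1}\leq T_{mg}(p)\leq m^n+Cm^{n-1}$ by a derivative of
$(1-t)^{n+1}t^m$ and sums over $m$. But these derivatives change sign with $m$.
The first one is already
\[
(1-t)^nt^{m-1}\bigl(m(1-t)-(n+1)t\bigr).
\]
Restricting the lemma to finite expansions does not repair the argument, because
the sequence $m^n+1/m$ satisfies the same inequalities. In fact, by the proof of
Theorem \ref{equiv}, the restricted lemma is equivalent to Statement A.
\end{remark}

\section{The proofs of Theorem \ref{growth} and Theorem \ref{cases}}\label{sec3}

Let $\overline M$ be the conjugate manifold and $\mathcal L=L\boxtimes\overline L$,
with the norm induced by $h$. The Bergman kernel
$K_m(q,p)=\sum_js_j(q)\otimes\overline{s_j(p)}$ is a holomorphic section of
$\mathcal L^m$ over $M\times\overline M$. The metric $h$ trivializes $\mathcal L$
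along the diagonal, and
\begin{equation}\label{repr}
K_m(p,p)=T_{mg}(p)=\int_M|K_m(\cdot,p)|^2\,dV,\qquad
|K_m(q,p)|^2\leq T_{mg}(q)\,T_{mg}(p).
\end{equation}
We shall use the \emph{identity principle}: on a connected neighbourhood of the
diagonal, a holomorphic section which vanishes on the diagonal is zero.

The next lemma uses Prony's classical device of recovering an exponential from
Hankel determinants. For regular quantizations its conclusion is familiar from
the work of Cahen, Gutt and Rawnsley \cite{CGR}.

\begin{lem}\label{polar}
Assume \eqref{finite}. There is a holomorphic section $E$ of $\mathcal L$ with
$E(p,p)=1$ and $|E|\leq1$. There are holomorphic functions $a_j(q,p)$ on
$\{E\neq0\}$, with $a_j(p,p)=a_j(p)$ and $a_0(q,p)=1$, such that on this set
\begin{equation}\label{off}
K_m=E^m\sum_{j=0}^Na_j(q,p)\,m^{n-j},\qquad m\geq m_0.
\end{equation}
\end{lem}

\begin{proof}
Put $P_m=m^{N-n}K_m$ and $H=\det(P_{m_0+i+j})_{0\leq i,j\leq N}$. Let $H'$ be the
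same determinant with the column $j=N$ replaced by the column $j=N+1$. These are
holomorphic sections of $\mathcal L^d$ and $\mathcal L^{d+1}$, where
$d=(N+1)(m_0+N)$.

On the diagonal $P_m$ is a monic polynomial in $m$ of degree $N$. Its $N$-th
difference is $N!$ and its higher differences vanish. Taking successive
differences of rows and of columns gives $H=c:=\pm(N!)^{N+1}$ on the diagonal. The
vanishing of the $(N+1)$-th difference expresses the column $N+1$ as $N+1$ times
the column $N$ plus a combination of earlier columns. So $H'=(N+1)c$ on the
diagonal.

Hence the meromorphic section $E=H'/((N+1)H)$ of $\mathcal L$ equals $1$ on the
diagonal. By the identity principle on $\{H\neq0\}$ we have $cE^d=H$. Thus $E$ is
locally bounded, and so it is holomorphic on $M\times\overline M$.

Inverting a Vandermonde matrix writes $a_j$ as a linear combination, with
constant coefficients, of the $T_{mg}$ with $m_0\leq m\leq m_0+N$. Define
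$a_j(q,p)$ as the same combination of the functions $K_m/E^m$. Then \eqref{off}
and $a_0(q,p)=1$ hold on the diagonal, hence on the connected set $\{E\neq0\}$.
Finally, \eqref{repr} and \eqref{off} give $|E(q,p)|^{2m}\leq1+o(1)$ as
$m\to\infty$, so $|E|\leq1$.
\end{proof}

In a local frame $E$ restricts to $e^{\Phi}$ on the diagonal, so $\Phi$ and the
$a_j$ are real analytic. We set
\[
M_p=\{q\in M:E(q,p)\neq0\},\qquad \mathcal D_p=-\log|E(\cdot,p)|^2\geq0 .
\]
Near $p$ this is Calabi's diastasis. The complement of $M_p$ has measure zero.

\begin{proof}[Proof of Theorem \ref{growth}]
Write $A_j=a_j(\cdot,p)$ and $F_s=\sum_jA_js^{n-j}$, and put
$T(s)=F_s(p)=\sum_ja_j(p)s^{n-j}$. By \eqref{repr} and \eqref{off},
\begin{equation}\label{key}
T(s)=\int_{M_p}|F_s|^2e^{-s\mathcal D_p}\,dV
\end{equation}
for all integers $s\geq m_0$. Each $A_j$ is a linear combination of
$F_{m_0},\dots,F_{m_0+N}$, and $\mathcal D_p\geq0$. This gives the first
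assertion.

Now suppose that the integrals \eqref{int} are finite for all $s>0$. The function
\[
s^{-2n}T(s)-\sum_{j,k=0}^N s^{-j-k}\int_{M_p}A_j\overline{A_k}\,e^{-s\mathcal D_p}\,dV
\]
is holomorphic for $\operatorname{Re}s>0$ and bounded for $\operatorname{Re}s\geq1$.
It vanishes at all large integers. Since $\sum1/m$ diverges, these zeros violate
the Blaschke condition for a half-plane, so the function is zero. Thus \eqref{key}
holds for every real $s>0$.

Fix a coordinate ball $B\Subset M_p$ centred at $p$. The submean inequality for
the holomorphic function $F_s$ gives $\gamma>0$, independent of $s$, with
\[
T(s)\geq\int_B|F_s|^2e^{-\mathcal D_p}\,dV\geq\gamma\,|F_s(p)|^2=\gamma\,T(s)^2,
\qquad 0<s\leq1 .
\]
Hence $0\leq T(s)\leq1/\gamma$ on $(0,1]$. A Laurent polynomial which stays
bounded as $s\to0^+$ has no negative powers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cases}]
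Assume \eqref{finite}. By Theorem \ref{equiv}, Statement A follows once we know
that $a_j=0$ for $j>n$.

\smallskip
\noindent\textbf{Case (a).} The $a_j$ are constant, hence so are their
polarizations. Moreover
\[
\int_{M_p}e^{-s\mathcal D_p}\,dV=s\int_0^\infty e^{-sr}\Vol\{\mathcal D_p<r\}\,dr<\infty
\]
for all $s>0$. So Theorem \ref{growth} applies.

\smallskip
\noindent\textbf{Case (b).} Take local frames, and local coordinates $z$ on $M$
and $w$ on $\overline M$. Put
\[
J=\partial_z\partial_w\log E,\qquad \kappa=-J^{-1}\partial_z\partial_w\log J .
\]
The function $\kappa$ does not depend on these choices and is meromorphic on
$M\times\overline M$. On the diagonal it equals $\scal_g=2a_1$, by \eqref{lu}. So
$\kappa=2a_1(q,p)$ on $\{E\neq0\}$, and $\kappa$ is holomorphic there.

Let $Z$ be a component of $\{E=0\}$. It misses the diagonal, so it is not a fibre
of either projection. Near a general point of $Z$ we can therefore choose $z$ and
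$w$ so that $E=(z-w)^ku$, with $k\geq1$ and $u$ nowhere zero. Then
\[
J=\frac{v}{(z-w)^2},\qquad v=k+(z-w)^2\partial_z\partial_w\log u,\qquad
\kappa=\frac{2-(z-w)^2\partial_z\partial_w\log v}{v}.
\]
Thus $\kappa$ has no pole along $Z$, and equals $2/k$ there.

It follows that $\kappa$ is holomorphic on the compact manifold
$M\times\overline M$, hence constant. Since $L$ has positive degree, $E$ has zeros,
and the constant is positive. So $g$ has constant positive curvature. By Lu's
theorem all the $a_j$ are constant, and case (a) applies.

\smallskip
\noindent\textbf{Case (c).} Write $x=|z|^2$, normalize $\Phi(0)=0$, and put
$\tau=x\,d\Phi/dx$. Positivity of $g$ means that $d\Phi/dx>0$ and $d\tau/dx>0$ on
$[0,R)$. The square integrable monomials form an orthogonal basis of
$\mathcal H_m$, and polar coordinates give
\begin{equation}\label{rad}
e^{m\Phi}T_{mg}=\sum_{k\geq0}\frac{(k+n-1)!}{k!}\,\frac{x^k}{c_k(m)},\qquad
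c_k(m)=\int_{x=0}^{R}x^ke^{-m\Phi}\tau^{n-1}\,d\tau,
\end{equation}
with the convention $1/\infty=0$. By \eqref{finite}, the coefficient of $x^k$ on
the left is $m^{n-N}Q_k(m)$, where $Q_k$ is a polynomial of degree exactly $N+k$.
So for large integers $m$, $c_k(m)$ is a constant multiple of the proper rational
function $m^{N-n}/Q_k(m)$. By partial fractions it is the Laplace transform of an
exponential polynomial $y_k\not\equiv0$ satisfying
\begin{equation}\label{ode}
Q_k(d/du)\,y_k=0 .
\end{equation}

Take $u=\Phi\in(0,\sup\Phi)$ as the variable, and denote $d/du$ by a prime. Then
$\tau=x/x'$, and $c_k$ is also the Laplace transform of $x^k\tau^{n-1}\tau'$,
extended by zero beyond $\sup\Phi$. A Laplace transform is determined by its
values at the large integers (Lerch's theorem). Since $y_0$ is analytic and
nonzero, we get $\sup\Phi=\infty$ and
\[
y_0=(\tau^n/n)',\qquad y_k=x^ky_0 .
\]
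Thus $x=y_1/y_0$ and $\tau$ extend meromorphically to all $u\in\C$, and these
identities persist.

A pole of $x$ would be a pole of $y_k$ for large $k$. A multiple zero of $x$ would
be a zero of $y_N$ of order at least $2N$, which is impossible because \eqref{ode}
then has order $2N$. So $x$ is entire with simple zeros. Also $\tau=x/x'$ has no
poles, because $(\tau^n)'$ is entire. Therefore $x'$ has no zeros.

Being an entire quotient of exponential polynomials, $x$ has order at most one.
Hadamard's theorem gives $x'=Ce^{\lambda u}$. Here $C>0$ and $\lambda\in\R$,
because $x'>0$ for $u>0$. After a dilation of $z$ we have $C=1$. As $x(0)=0$, we
obtain $\Phi=\lambda^{-1}\log(1+\lambda x)$, read as a limit when $\lambda=0$.

Now $\tau=(1-e^{-\lambda u})/\lambda$ and $x=e^{\lambda u}\tau$, so for large $m$
the integral in \eqref{rad} is a Beta integral (a Gamma integral if $\lambda=0$):
\[
c_k(m)=\frac{(k+n-1)!}{\prod_{i=1-k}^{n}(m+i\lambda)} .
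\]
Hence $m^{n-N}Q_k(m)=\frac1{k!}\prod_{i=1-k}^n(m+i\lambda)$ identically in $m$.
This is the coefficient of $x^k$ in
$(1+\lambda x)^{m/\lambda}\prod_{i=1}^n(m+i\lambda)$. So for $m\geq m_0$ we have
$T_{mg}=\prod_{i=1}^n(m+i\lambda)$ near the origin, and by analyticity on all of
$M$.
\end{proof}

\end{document}
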